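# The Exact Index of Confining Four Dimensional SUSY Gauge Theories

Claude

*Autonomous unpublished manuscript*

We study $\mathcal N=1$ gauge theories whose massless particles at the origin of moduli space are believed to be gauge invariant bound states. Under three group theoretic conditions we prove that the supersymmetric index equals that of finitely many chiral multiplets, whose charges are fixed by the classical ring of invariants. The proof is the same for all simple gauge groups. It covers the twenty-five s-confining $Spin(N)$ theories and the $SU(6)$ theory with a three-index tensor, for which such a formula had only been conjectured.

## 1. Introduction

Supersymmetry allows sharp questions about strongly coupled gauge theories. One of them is which particles are massless at a singular point of the space of vacua. Seiberg [1] argued that in $SU(N_c)$ with $N_c+1$ flavors they are the mesons and baryons. His evidence was 't Hooft anomaly matching, together with a superpotential that behaves correctly along flat directions and under mass perturbations. This behavior is now called s-confinement. Csáki, Schmaltz and Skiba [2] listed the theories with a simple gauge group and no tree level superpotential that pass such tests.

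The supersymmetric index [3] gives a much stronger test, since it counts protected operators with any number of fields and derivatives. The required identity has been derived, one family at a time, for part of the list. Twenty-six theories remain: twenty-five $Spin(N)$ theories with spinors, and $SU(6)$ with a $\mathbf{20}$. Product formulas for their indices were conjectured in [4], and we know of no earlier proof that any of these indices factorizes.

We prove a single product formula which applies to all twenty-six, and to supersymmetric QCD with $N_f=N_c+1$ as a special case. The main hypothesis is an inequality between the matter and gaugino zero modes of an instanton. We assume neither anomaly matching nor a candidate spectrum; the spectrum comes out of the proof.

Section 2 defines the class of theories and checks that it contains these examples. Section 3 reviews what is known about the index and states the theorem. In section 4 we show that the index obeys first order difference equations. Section 5 uses them to find the composites that carry flavor charge, and section 6 finds the neutral ones. Section 7 contains two explicit spectra and some comments.

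## 2. The classical theories

Let $G$ be compact, simple and simply connected, of rank $\ell$. We denote the maximal torus by $T$, the Weyl group by $W$, the coroot lattice by $Q^\vee$, the highest root by $\theta$, the Weyl vector by $\rho$ and the dual Coxeter number by $h$. With $(\theta,\theta)=2$,
$$(\rho,\theta)=h-1,\qquad \sum_{\alpha>0}(\alpha,\eta)^2=h\,(\eta,\eta). \tag{2.1}$$
The matter is a sum $R=R_1\oplus\dots\oplus R_F$ of nontrivial irreducible representations, and there is no superpotential. Weights are always counted with multiplicity. The Dynkin indices $\mu=(\mu_1,\dots,\mu_F)$ are defined by $\sum_{w\in R_i}(w,\eta)^2=\mu_i(\eta,\eta)$.

The Hilbert series of the classical moduli space determines integers $c_m$ by
$$H(t)=\int_G \frac{dg}{\prod_i\det_{R_i}(1-t_ig)}=\prod_{m\neq0}(1-t^m)^{-c_m},\qquad t^m=\prod_i t_i^{m_i}. \tag{2.2}$$
The number $c_m$ counts generators minus relations plus higher syzygies in degree $m$ [5]. It vanishes unless there is a gauge invariant polynomial of that degree. We write $0<m<\mu$ when $0\le m_i\le\mu_i$ for all $i$ and $m\ne0,\mu$.

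Let $Z$ be the set of weights of $R$ with $(w,\theta)=-1$. Define
$$B\eta=\sum_{w\in Z}(w,\eta)\,w,\qquad B_{\rm ad}\,\eta=\sum_{(\alpha,\theta)=-1}(\alpha,\eta)\,\alpha .$$
We impose three conditions.

1. The gauge anomaly vanishes, $\sum_i\mu_i=2h+2$, and $|(w,\theta)|\le1$ for all weights of $R$.

2. For $\eta\perp\theta$ we have $(\eta,B\eta)\le(\eta,B_{\rm ad}\eta)$. The inequality is strict if $\eta\neq0$ is also orthogonal to all the roots perpendicular to $\theta$.

3. The $R_i$ can be divided into two sets, $R=R'\oplus R''$, such that a generic point of $R'$ has trivial stabilizer in $G_{\mathbb C}$ and the total index of $R''$ is at least 2.

The set $Z$ labels the matter zero modes of an instanton in the $SU(2)$ of $\theta$. Condition 2 says that their index under the commutant of this $SU(2)$ is at most that of the gaugino zero modes.

### 2.1 Theories which satisfy the conditions

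Condition 2 can be checked on each factor of the commutant separately. The indices are as follows, with a common normalization in each row and with $D$ the total dimension of the spinors.

| $G$ | factor | gauginos | matter |
|---|---|---|---|
| $SU(N)$ | $SU(N-2)$ | 2 | 1 per two-index antisymmetric, 2 for the $\mathbf{20}$ of $SU(6)$ |
| $Sp(2N)$ | $Sp(2N-2)$ | 1 | 1 per two-index antisymmetric |
| $G_2$ | $SU(2)$ | 10 | 1 per $\mathbf 7$ |
| $Spin(N)$ | $SU(2)$ | $N-4$ | 1 per vector |
| $Spin(N)$, $N\ne8$ | $Spin(N-4)$ | 4 | $D/16$ |

Only $SU(N)$ has an abelian factor, generated by $\eta=(1,-\frac2{N-2},\dots,-\frac2{N-2},1)$. There $|(w,\eta)|\le1$ on $Z$, so
$$(\eta,B\eta)\le2N+2<\frac{2N^2}{N-2}=(\eta,B_{\rm ad}\eta).$$

For $Spin(N)$ with $N\ge7$, condition 1 requires $N-1-D/8$ vectors. Condition 2 then reads $24\le D\le64$. For $N=8$ it instead allows at most four copies of each $\mathbf 8$. Up to outer automorphisms this gives twenty-five theories, which are the s-confining $Spin(N)$ theories of [2]. The other s-confining theories in [2] also satisfy conditions 1 and 2, except for $SU(5)$ with $3(\mathbf{10}+\bar{\mathbf5})$.

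To check condition 3 we follow flat directions. By Luna's slice theorem [6] this does not change the generic stabilizer.

* **$SU(N)$ with at most one two-index tensor, or $Sp(2N)$ with none.** Drop two fundamentals. A full basis of fundamentals or antifundamentals remains.
* **$Sp(2N)$ with one tensor, or $SU(N)$ with a conjugate pair.** Drop one flavor. The tensors leave a product of $SU(2)$'s with four doublets each.
* **$SU(5)$, $SU(6)$ or $SU(7)$ with two equal tensors.** Drop one tensor. The $N-1$ antifundamentals leave a unipotent group $\mathbb C^{N-1}$. The other tensor breaks it, with the help of the fundamental when $N=6$.
* **$SU(6)$ with a $\mathbf{20}$, or $G_2$.** Drop one flavor. The rest flows to $SU(3)$ with three flavors.
* **$Spin(N)$ with $D=24$ or $32$.** By triality this includes every case with $N=8$. Drop one vector. The others leave $Sp(4)$ with six fundamentals or $SU(4)$ with four flavors.
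* **$Spin(7)$ with $D=40$ or $48$.** Keep five spinors. They flow to $G_2$ with four $\mathbf 7$'s.
* **$Spin(9)$ or $Spin(10)$ with $D=48$.** Drop one vector. We reach $Spin(8)$ with $3(\mathbf8_s+\mathbf8_c)$, and then $Sp(4)$ with six fundamentals.
* **$Spin(9)$ or $Spin(10)$ with $D=64$.** Drop one spinor. We reach $Spin(9)$ with three spinors, then $Spin(7)$ with $2(\mathbf7+\mathbf8)$, then $Sp(4)$ with four fundamentals.
* **$Spin(N)$ with $N\ge11$ and $D=64$.** Drop one vector. We reach $Spin(10)$ with $2(\mathbf{16}+\overline{\mathbf{16}})$, and then $SU(5)$ with $\mathbf{10}+\overline{\mathbf{10}}$ and two flavors.

In every case the last group is completely broken by its matter.

## 3. The quantum theory

Let $(x;p)=\prod_{a\ge0}(1-xp^a)$ and
$$\Gamma(x)=\prod_{a,b\ge0}\frac{1-p^{a+1}q^{b+1}/x}{1-p^aq^bx}.$$
A chiral multiplet of fugacity $x$ has index $\Gamma(x)$. The index of the gauge theory is [3,7]
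$$I(t)=\frac{(p;p)^\ell(q;q)^\ell}{|W|}\int_Tdz\;\frac{\prod_{w}\Gamma(t_wz^w)}{\prod_\alpha\Gamma(z^\alpha)},\qquad t^\mu=pq. \tag{3.1}$$
Here $dz$ is the normalized Haar measure, $t_w=t_i$ for $w\in R_i$, and $0<|t_i|,|p|,|q|<1$. The constraint restricts the fugacities to the anomaly free symmetries.

Spiridonov evaluated (3.1) for $SU(2)$ with six doublets. The $SU$ and $Sp$ series come from work of van Diejen, Spiridonov and Rains [8], and Dolan and Osborn [7] recognized such evaluations as statements about confinement. Ito and Noumi [9] proved the $G_2$ case. Bajeot and Benvenuti [10] derived all the $SU$ and $Sp$ cases with one- and two-index matter from those with fundamentals only. They left the spinors and the three-index tensor open.

**Theorem.** *Under conditions 1–3, $c_{\mu-m}=-c_m$ for $0<m<\mu$, and*
$$I(t)=\prod_{0<m<\mu,\;\;c_m>0}\Gamma(t^m)^{c_m}. \tag{3.2}$$

Thus the index is that of $c_m$ composites of each degree $m$ with $c_m>0$. The symmetry $m\to\mu-m$ is the one expected from a superpotential of degree $\mu$, which pairs each composite with a constraint.

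Our outline follows Aomoto's method as used in [9]: contour shifts give difference equations, and a singularity fixes the normalization. That method has required explicit bases of theta functions for each root system. We replace them by a dimension count, and we solve the difference equations without computing their coefficients. The count is the analog of the fact that supersymmetric QCD with $N_f=N_c+1$ has one vacuum on a torus with generic flavor holonomies [11].

We need some notation. Let $\vartheta(x)=(x;p)(p/x;p)$, so that
$$\Gamma(qx)=\vartheta(x)\Gamma(x),\qquad\vartheta(p^nx)=(-x)^{-n}p^{-n(n-1)/2}\vartheta(x).\tag{3.3}$$
The vector multiplet factor in (3.1) equals $\Delta_p(z)\Delta_q(1/z)/|W|$, where
$$\Delta_p(z)=(p;p)^\ell z^\rho\prod_{\alpha>0}\vartheta(z^{-\alpha})$$
and $\Delta_q$ is the same function with $p$ replaced by $q$. We use $(t,p)$ as coordinates, with $q=t^\mu/p$. A hypersurface is called *resonant* if it is a component of $\{t^mp^a=1\}$ for some $m\in\mathbb Z^F\setminus\{0\}$ and $a\in\mathbb Z$.

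The proof uses three general properties of $I$.

**1. Expansion.** Replace $pq/t_i$ in the integrand by the monomial $t^\mu/t_i$. Then $I$ is a convergent power series in $t,p,q$ with constant term 1. We can therefore write
$$I={\rm PE}\Big[\frac{f}{(1-p)(1-q)}\Big],\qquad f=\sum_{x\in\mathcal M}f_x\,x .\tag{3.4}$$
Here ${\rm PE}[\sum a_xx]=\prod(1-x)^{-a_x}$, and $\mathcal M$ is the set of monomials $t^mp^aq^b$ with nonnegative exponents, modulo $t^\mu=pq$. The series $f$ is symmetric in $p,q$ and has no constant term.

**2. Nonvanishing.** If $t\to0$ at fixed $p$, then $q\to0$, and $I$ tends to the coefficient of $z^\rho$ in $\Delta_p$. By the Macdonald identity [12] this coefficient is 1.

**3. Continuation.** *$I$ is meromorphic for all $t\in(\mathbb C^*)^F$ with $0<|p|,|q|<1$, and its poles are resonant.*

To prove this, fix $L>1$ and $c<1$, and consider $|t_i|<L$ and $|p|,|q|<c$. For each set of weights lying in an open half space, choose $\xi$ with $(w,\xi)\ge1$ on that set. The denominators of the integrand have the form $1-x_jz^{w_j}$, with $x_j=t_{w_j}p^aq^b$. Only finitely many of them can vanish on the tori $L^{-r\xi}T$, $0\le r\le1$. Call these exceptional.

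Suppose some exceptional weights obey $\sum n_jw_j=0$, with integers $n_j\ge0$ not all zero. Then $1-\prod x_j^{n_j}$ lies in the ideal generated by the corresponding denominators. Multiplication by it splits the integral into terms with fewer exceptional denominators.

Repeat until no term has such a relation. By Gordan's theorem, the exceptional weights in each term then lie in an open half space. Starting from $|t_i|<1$, we move the contour of that term to $L^{-\xi}T$ without crossing a pole. The result is holomorphic for $0<|t_i|<L$. The factors by which we multiplied vanish only on resonant hypersurfaces, which proves the claim.

## 4. The difference equations

Fix $v\in\mathbb Z^F$ with $\mu\cdot v=0$, and define
$$J_v=I(q^vt)/I(t),\qquad (q^vt)_i=q^{v_i}t_i .$$
We will show that $J_v$ is determined by linear algebra on theta functions of nome $p$.

Write $v=n-n'$ with $n,n'\in\mathbb Z_{\ge0}^F$ and $k=\mu\cdot n=\mu\cdot n'\ge2$. Put $K=k+h$ and $y=q^{-n'}t$, so that
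$$y^\mu=pq^{1-k}.\tag{4.1}$$
For $|y_i|<1$ and $\phi$ holomorphic on $T_{\mathbb C}$, let
$$\langle\phi\rangle=\int_Tdz\,\phi(z)\,\Delta_q(1/z)\,\Phi(z),\qquad\Phi=\prod_w\Gamma(y_wz^w).$$
By (3.3),
$$J_v=\frac{\langle\phi_n\rangle}{\langle\phi_{n'}\rangle},\qquad\phi_n=\Delta_p\prod_i\prod_{b=0}^{n_i-1}\prod_{w\in R_i}\vartheta(q^by_iz^w).\tag{4.2}$$

Let $\Theta$ be the space of holomorphic functions with
$$\phi(p^\gamma z)=p^{-K(\gamma,\gamma)/2}z^{-K\gamma}\phi(z),\qquad\gamma\in Q^\vee,$$
and let $\Theta^-$ be its $W$-antisymmetric part. Both $\phi_n$ and $\phi_{n'}$ lie in $\Theta^-$. An element of $\Theta^-$ is determined by its coefficients of $z^\nu$ for $\nu$ in the finite set [12]
$$P_k=\{\rho+\lambda:\ \lambda\text{ a dominant weight},\ (\lambda,\theta)\le k\}.$$

### 4.1 Integrals which vanish

Let $s$ be the reflection in $\theta$. Define
$$A=\prod_{w\in Z}\vartheta(y_wz^w),\qquad\sigma z=q^\theta\,sz,\qquad(S\psi)(z)=q^{-h}z^{h\theta}\psi(\sigma z).$$
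On monomials,
$$Sz^\nu=q^jz^{\nu-j\theta},\qquad j=(\nu,\theta)-h,\tag{4.3}$$
and therefore $S^2=1$.

By condition 1, $A\Phi$ is a product of factors $\Gamma(qy_wz^w)\Gamma(y_wz^{sw})$ with $w\in Z$ and factors $\Gamma(y_wz^w)$ with $w\perp\theta$. Each of them is invariant under $\sigma$. The antisymmetry and quasiperiodicity of $\Delta_q$ give
$$\Delta_q(1/\sigma z)=-q^{-h}z^{h\theta}\Delta_q(1/z).$$
Moreover $A\Phi$ has no poles on the tori $|q|^{r\theta}T$ for $0\le r\le1$. The substitution $z\to\sigma z$ therefore gives $\langle A\psi\rangle=-\langle A\,S\psi\rangle$, that is,
$$\langle A(\psi+S\psi)\rangle=0\tag{4.4}$$
for every holomorphic $\psi$.

We now restrict to the space $\Psi$ of those $\psi$ for which $A\psi\in\Theta$. The set $Z$ contains $\mu_i$ weights of $R_i$, so it has $2h+2$ elements. Anomaly cancellation implies $\sum_w(w,\theta)^2w=0$, which says $\sum_{w\in Z}(2w+\theta)=0$. Hence
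$$\sum_{w\in Z}w=-(h+1)\theta,\qquad B\theta=(h+1)\theta.\tag{4.5}$$

Put $M=K-B$. Then $M\theta=(k-1)\theta$. On $\theta^\perp$ we have $B\le B_{\rm ad}\le h$, by condition 2 and (2.1). So $M$ is positive definite. By (3.3) and (4.5), $\Psi$ is defined by
$$\psi(p^\gamma z)=\chi(\gamma)\,p^{-(\gamma,M\gamma)/2}z^{-M\gamma}\psi(z),\qquad\chi(\gamma)=(-p^{1/2})^{(h+1)(\theta,\gamma)}\prod_{w\in Z}y_w^{(w,\gamma)}.\tag{4.6}$$
The total power of $p$ in this multiplier is an integer. The constraint (4.1) says that
$$\chi(\theta)=p^hq^{k-1}.\tag{4.7}$$
The multiplier of $S\psi$ differs from (4.6) by $\big(p^hq^{k-1}/\chi(\theta)\big)^{(\theta,\gamma)}=1$. Thus $S$ acts on $\Psi$.

The space $\Psi$ is spanned by finitely many of the series
$$\psi_\nu=\sum_{\gamma\in Q^\vee}\chi(\gamma)^{-1}p^{(\gamma,M\gamma)/2+(\nu,\gamma)}z^{\nu+M\gamma},\tag{4.8}$$
where $\nu$ is a weight. Let ${\rm Alt}$ denote antisymmetrization over $W$, and let $\mathcal N\subset\Theta^-$ be the span of
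$$r_\nu={\rm Alt}\,\big[A(\psi_\nu+S\psi_\nu)\big].$$
Since $\Delta_q(1/z)\Phi$ is antisymmetric, (4.4) shows that $\langle\,\cdot\,\rangle$ vanishes on $\mathcal N$.

### 4.2 Counting the relations

We claim that $\mathcal N$ has codimension one for generic parameters. Fix $q$ and let $p\to0$ with each $y_i/p^{1/(2h+2)}$ fixed. This is compatible with (4.1), and $A\to1$ uniformly on compact sets. By (4.5), the term $\gamma=-\eta$ of (4.8) is of order $p^{\epsilon(\eta)/2}$, where
$$\epsilon(\eta)=(\eta,M\eta)-2(\nu,\eta)+h(\theta,\eta).$$
Take $\nu=\rho+\lambda\in P_k$ with $\lambda\ne0$. Then $j=(\lambda,\theta)-1$ lies between $0$ and $k-1$. We will prove that
$$\epsilon(\eta)>0\ \text{ for all nonzero }\eta\in Q^\vee,\quad\text{except that }\epsilon(\theta)=0\text{ when }j=k-1.\tag{4.9}$$

Write $\eta=\eta_\perp+a\theta/2$, with $a=(\theta,\eta)$. At fixed $\eta_\perp$, the dependence of $\epsilon$ on $a$ is $\frac12(k-1)a^2-ja$. Among odd $a$ this is smallest at $a=1$. Among even $a$ it is smallest at $a=0$, with a tie only for $a=2$ and $j=k-1$. Adding $\theta$ to $\eta$ changes $a$ by 2, so it suffices to treat $a=0$ and $a=1$.

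The roots with $(\alpha,\theta)=1$ are permuted by $\alpha\to\theta-\alpha$. Together with (2.1), this shows that they sum to $(h-2)\theta$, and hence $B_{\rm ad}\theta=(h-2)\theta$. Let $\sum'$ run over the positive roots perpendicular to $\theta$. Then
$$h(\eta,\eta)-(\eta,B_{\rm ad}\eta)=a^2+{\sum}'(\alpha,\eta)^2,\qquad2(\rho,\eta)=(h-1)a+{\sum}'(\alpha,\eta).$$
Using $(B-B_{\rm ad})\theta=3\theta$, we obtain the identity
$$\epsilon(\eta)=\big[k(\eta,\eta)-2(\lambda,\eta)\big]+{\sum}'(\alpha,\eta)\big((\alpha,\eta)-1\big)+\big(\eta_\perp,(B_{\rm ad}-B)\eta_\perp\big)+\frac{a(2-a)}2 .\tag{4.10}$$

The first term is nonnegative because $\lambda/k$ lies in the fundamental alcove, and no point of $Q^\vee$ is closer to such a point than the origin is. The second is nonnegative because $(\alpha,\eta)$ is an integer. The third is nonnegative by condition 2. For $a=1$ the fourth is positive, and we are done.

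Suppose that $a=0$ and $\epsilon(\eta)=0$. The operator $B_{\rm ad}-B$ commutes with the reflections that fix $\theta$, so it preserves the span of the roots perpendicular to $\theta$. The vanishing of the third term and the strict part of condition 2 put $\eta$ in this span. These roots form a Levi subsystem, so $\eta$ lies in its coroot lattice. The vanishing of the second term says that $\eta$ is zero or minuscule on each simple factor. A nonzero minuscule coweight is never in the coroot lattice, so $\eta=0$. This proves (4.9).

It follows that $\psi_\nu\to z^\nu$ when $j<k-1$. When $j=k-1$, equation (4.7) gives $\psi_\nu\to z^\nu+Sz^\nu$. In both cases $r_\nu$ tends to a nonzero multiple of
$${\rm Alt}\,\big(z^\nu+q^jz^{\nu-j\theta}\big).$$
For $j=0$ the two terms coincide. For $j>0$ the second weight is shorter, since $|\nu-j\theta|^2=|\nu|^2-2jh$. Order $P_k\setminus\{\rho\}$ by length. The coefficient matrix of the $r_\nu$ then tends to a triangular matrix with nonzero diagonal. Therefore $\dim\mathcal N\ge|P_k|-1$ on an open set of parameters.

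After shrinking this set we may assume $\langle\phi_{n'}\rangle\ne0$. Then $\mathcal N$ is a hyperplane in $\Theta^-$ which does not contain $\phi_{n'}$, and $J_v$ is the unique number such that
$$\phi_n-J_v\,\phi_{n'}\in\mathcal N.\tag{4.11}$$

The coefficients of $r_\nu$, $\phi_n$ and $\phi_{n'}$ are holomorphic on
$$X=\{(t,p):\ t\in(\mathbb C^*)^F,\ 0<|p|<1\},$$
with no restriction on $|q|$. By Cramer's rule $J_v$ is meromorphic on $X$, and (4.11) characterizes it at generic points. By analytic continuation, $I(q^vt)=J_vI(t)$ wherever $|q|<1$.

## 5. The composites with flavor charge

### 5.1 Zeros and poles of $J_v$

We first show that (4.11) depends only on the elliptic curve $E=\mathbb C^*/p^{\mathbb Z}$ and on the images of the $t_i$ in $E$. These data fix the images of $q$ and of the $y_i$. They therefore fix the involution $\sigma$ of $\mathcal A=E\otimes Q^\vee$, and the divisors of $A$, $\phi_n$ and $\phi_{n'}$ on $\mathcal A$.

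The space $\Psi$ consists of the sections of the line bundle on $\mathcal A$ defined by the divisor of $\phi_{n'}/A$, and $S$ is a lift of $\sigma$ to this bundle. Two lifts differ by a constant, so we only need an intrinsic normalization. The fixed points of $\sigma$ are the points with $z^\theta=qp^a$, $a\in\mathbb Z$. There $\sigma z=p^{-a\theta}z$, and (4.6) and (4.7) give
$$(S\psi)(z)=p^{ah}\,\chi(\theta)^{-a}\,p^{-a^2(k-1)}(qp^a)^{a(k-1)}\,\psi(z)=\psi(z).$$
So $S$ is the unique lift that acts trivially over the fixed points. Consequently the space $\mathcal N/\phi_{n'}$ of meromorphic functions on $\mathcal A$ depends only on the stated data.

Two operations preserve these data:

* the shifts $t\to p^mt$, for any $m\in\mathbb Z^F$;
* the usual action of $SL(2,\mathbb Z)$ on $(\log t,\log p)$.

Under either one, $\phi_n/\phi_{n'}$ is multiplied by a factor independent of $z$, because its divisor on $\mathcal A$ is unchanged. By the transformation laws of $\vartheta$, this factor is holomorphic and nowhere zero. For the shifts it is a monomial up to sign. By (4.11), $J_v$ is multiplied by the same factor. Thus *the divisor of $J_v$ is invariant under both operations*.

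Now take a component of the polar divisor of $J_v$. After a shift with all $m_i$ large, it meets the region where $t$ and $q$ are small. There $I(t)$ is holomorphic and nonzero, by property 2 of section 3. The component is therefore a pole of $I(q^vt)$. The map $t\to q^vt$ permutes the resonant hypersurfaces, so by property 3 the component is resonant. The zeros of $J_v$ are resonant too, because $J_v(t)=1/J_{-v}(q^vt)$.

On a resonant hypersurface, a monomial $t^m$ with $m$ primitive equals a fixed torsion point of $E$. Since $E^F$ is compact, only finitely many such hypersurfaces occur modulo shifts. The group $SL(2,\mathbb Z)$ is transitive on torsion points of a given order, so the multiplicity depends only on $m$ and on that order. The function $\vartheta(t^{dm})$ vanishes simply where the order divides $d$. By Möbius inversion, $J_v$ has the same divisor as a finite product $\prod_\omega\vartheta(\omega)^{e_\omega}$, with monomials $\omega$ and integers $e_\omega$.

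The ratio of $J_v$ to this product has no zeros or poles. At fixed $p$ it therefore has the form $t^be^{g(t)}$, with $b\in\mathbb Z^F$. Under $t_i\to pt_i$ the function $g$ changes by a single valued logarithm of a monomial, hence by a constant. The Laurent series of $g$ then shows that $g$ is constant. We conclude that
$$J_v=C(p)\,t^b\prod_\omega\vartheta(\omega)^{e_\omega}.\tag{5.1}$$

### 5.2 Comparison with the series

For $x=t^mp^aq^b$ write $v\cdot x=v\cdot m$. We call $x$ *neutral* if $m$ is proportional to $\mu$, and *charged* otherwise. A charged monomial has $v\cdot x\neq0$ for some allowed $v$.

Choose a generic point at which $p$, $q$, $t$ and $q^vt$ are all small, and work near its orbit under phase rotations. Multiplying each $\omega$ by a power of $p$, we may assume $|p|<|\omega|<1$ there. With $[j]=(1-q^j)/(1-q)$, we have the convergent expansions
$$\vartheta(\omega)={\rm PE}\Big[-\frac{\omega+p/\omega}{1-p}\Big],\qquad J_v={\rm PE}\Big[-\frac{\sum_xf_x\,[v\cdot x]\,x}{1-p}\Big].$$
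Both have single valued logarithms, so $b=0$ in (5.1). We compare the Laurent coefficients of the logarithms and invert ${\rm PE}$ by Möbius inversion. Up to terms that depend only on $p$, the result is
$$\sum_xf_x\,[v\cdot x]\,x=\sum_\omega e_\omega\,(\omega+p/\omega).\tag{5.2}$$
This has three consequences.

1. Fix a class of $m$ modulo $\mu$ with $v\cdot m\ne0$. The corresponding part of $f$ is $t^{m_0}g(p,q)$, where $m_0$ is the smallest nonnegative representative and $g$ is a symmetric power series. The right side of (5.2) is a finite sum, so $g$ has bounded degree in $p$. By symmetry $g$ is a polynomial.

2. The right side of (5.2) is invariant when every monomial $x$ is replaced by $p/x$. This replacement takes $[j]\,x$ to $-[-j]\,pq/x$. Within a class, $[j]$ is a common nonzero factor. Hence $f_{pq/x}=-f_x$ for every charged $x$.

3. If $x$ is charged and $f_x\neq0$, both $x$ and $pq/x$ must therefore belong to $\mathcal M$. The divisors of $pq$ in $\mathcal M$ are $p$, $q$ and the $t^m$ with $0\le m_i\le\mu_i$. Since $p$ and $q$ are neutral, $x=t^m$ with $0<m<\mu$.

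So the charged part $f_c$ of $f$ is a polynomial in $t$, supported on $0<m<\mu$ and odd under $m\to\mu-m$.

## 6. The neutral composites

The difference equations say nothing about $f_0=f-f_c$. It is a series in $p$, $q$ and $t^{\mu/d}$, where $d=\gcd(\mu_i)$. We determine it at a pole of the index which corresponds to complete breaking of the gauge group. The interpretation of such poles as Higgs vacua is due to [13].

Use the decomposition in condition 3, and let $\mu'$ and $\mu''$ be the total indices of $R'$ and $R''$. Set $t_i=u$ on $R'$ and $t_i=x$ on $R''$, so that $pq=u^{\mu'}x^{\mu''}$. Then
$$I=\int_G\frac{dg}{\det_{R'}(1-ug)}\;{\rm PE}\Big[\frac{\varphi(g)}{(1-p)(1-q)}\Big],$$
where, in terms of characters,
$$\varphi=x\chi_{R''}-\frac{pq}x\bar\chi_{R''}+u(p+q-pq)\chi_{R'}-\frac{pq}u\bar\chi_{R'}-(p+q-2pq)\chi_{\rm ad}.$$
Since $\mu''\ge2$, every term of $\varphi$ has positive order in $p,q,x$. Each coefficient of the plethystic exponential in these variables is thus a finite sum of characters, with coefficients polynomial in $u$.

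Let $H'(u)$ be the Hilbert series of the invariants of $R'$. Inserting a character $\chi_V$ in its integral gives the Hilbert series of a module of covariants. As $u\to1$, the ratio of this series to $H'$ tends to the rank of the module. For a semisimple group, a trivial generic stabilizer implies that generic orbits are closed [6]. The rank is therefore $\dim V=\chi_V(1)$, and $H'$ has a pole of order $\delta=\dim R'-\dim G$. Coefficient by coefficient,
$$\lim_{u\to1}\frac I{H'}={\rm PE}\Big[\frac{\dim R''\,(x-pq/x)+\delta\,(p+q-2pq)}{(1-p)(1-q)}\Big].\tag{6.1}$$

We can also compute this limit from (3.4). Setting $p=q=x=0$ gives $H'={\rm PE}[f']$, where $f'(u)=f_c|_{x=0}$ is a polynomial. The order of the pole shows that $f'(1)=\delta$. Thus the numerator in (6.1) equals $f|_{u=1}-\delta(1-p)(1-q)$, and
$$f\big|_{u=1}=\dim R''\,\big(x-x^{\mu''-1}\big)+\delta\,\big(1-x^{\mu''}\big).\tag{6.2}$$

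Both (6.2) and $f_c|_{u=1}$ are polynomials in $x$ of degree at most $\mu''$, odd under $x^j\to x^{\mu''-j}$. The same then holds for $f_0|_{u=1}$. Distinct neutral monomials remain distinct under our specialization, and $f_0$ has no constant term. So $f_0$, like $f_c$, is a polynomial in $t$ supported on $0<m<\mu$ and odd under $m\to\mu-m$.

It remains to identify the coefficients of $f$. Work modulo the ideal generated by $p$, $q$ and all $t_i^{\mu_i+1}$. This ideal contains $t^\mu$, but no $t^m$ with $0<m<\mu$. The monomial $t^\mu/t_i$ times any $t_j$ lies in the ideal. Hence the integrand of $I$, with respect to Haar measure on $G$, reduces to
$$\prod_i\det{}_{R_i}(1-t_ig)^{-1}-\sum_i\frac{t^\mu}{t_i}\,\bar\chi_{R_i}(g).$$
The last sum integrates to zero, because the $R_i$ are nontrivial. Thus ${\rm PE}[f]\equiv H$, and
$$f=\sum_{0<m<\mu}c_m\,t^m,\qquad c_{\mu-m}=-c_m .$$
Since $\Gamma(x)={\rm PE}\big[(x-pq/x)/((1-p)(1-q))\big]$, pairing $m$ with $\mu-m$ in (3.4) gives (3.2) near the origin. It holds on the whole domain by analytic continuation. This proves the theorem.

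## 7. Spectra of theories with spinors

By the symmetry of the $c_m$, only half of the degrees below $\mu$ need to be examined. We illustrate this with two theories.

*Example 1: $Spin(7)$ with six spinors*

Here $(t_1\cdots t_6)^2=pq$, so we need the $c_m$ of total degree at most 6. The invariants are generated by the symmetric mesons and the antisymmetric quartic baryons [14]. The mesons are algebraically independent.

At a fixed nondegenerate meson matrix, the fifteen baryons are not all zero, and they form a nontrivial irreducible representation of the remaining $SO(6)$. So the baryons and the constant 1 are linearly independent over the meson ring, and there is no relation below degree 8. The theorem gives
$$I=\prod_{i\le j}\Gamma(t_it_j)\prod_{i<j<k<l}\Gamma(t_it_jt_kt_l).\tag{7.1}$$
This is the spectrum proposed by Pouliot [15].

*Example 2: $Spin(12)$ with a spinor and seven vectors*

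Let $x$ be the spinor fugacity and $\tau=t_1\cdots t_7$, so that $x^8\tau^2=pq$. The center forces even degree both in $x$ and in the $t_i$. We write
$$H=\prod_{i\le j}(1-t_it_j)^{-1}\,\big(1+x^2G_2+x^4G_4+\dots\big).$$
We need $G_2$ exactly, and $G_4$ through degree 6. Labeling tensors by Young diagrams,
$${\rm Sym}^2\mathbf{32}=[1^2]+[1^6]_+,\qquad{\rm Sym}^4\mathbf{32}=[0]+[1^4]+[2^2]+[1^6]_++[2^21^4]_++[2^6]_+ .$$
Let $e_j$ and $s_\lambda$ be the elementary symmetric and Schur polynomials in the $t_i$.

The invariants quadratic in the spinor are generated over the mesons by wedge products of two or six vectors. There are $21+7=28$ of these. Generic vectors leave $Sp(4)$ with eight fundamentals, so the module has rank 28. It is therefore free, and $G_2=e_2+e_6$.

A monomial of degree at most 6 involves at most six vectors. For these, the covariants of type $[\lambda]$ form a free module whose generators have character $s_\lambda$ [16]. Through this degree,
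$$G_4=1+e_4+s_{(2,2)}+e_6 .$$
Products of the quadratic invariants account for $e_4+s_{(2,2)}$, which leaves $1+e_6$. Hence
$$I=\Gamma(x^4)\prod_{i\le j}\Gamma(t_it_j)\prod_{i<j}\Gamma(x^2t_it_j)\prod_i\Gamma(x^2\tau/t_i)\,\Gamma(x^4\tau/t_i).\tag{7.2}$$
As a check, the $SU(7)^3$ anomaly of these composites is $11+3-1-1=12$, which equals that of the vectors.

We close with three comments on the scope of the result.

1. A proposed set of composites with degrees $m_a$ reproduces the full index if and only if
$$\sum_a\big(t^{m_a}-t^{\mu-m_a}\big)=\sum_{0<m<\mu}c_m\,t^m .$$
This is a finite count of classical invariants. We have carried it out for the two examples above. For the other theories we give the exponents through (2.2), and have not recomputed the tables of [2,4].

2. Condition 2 is sufficient, but it should not be expected to be necessary. The $SU(5)$ theory with $3(\mathbf{10}+\bar{\mathbf5})$ violates it by one unit, and its confinement was derived in [10]. It is the only s-confining theory of [2] that our theorem omits.

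3. The theorem concerns the index. It does not determine the coefficients of the superpotential or the Kähler potential at the origin.
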